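\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\var}{\mathrm{var}\,}
\def\mn{\medskip\noindent}

\begin{document}

\title{A short proof of the phase transition\\ in the random transposition walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berestycki and Durrett showed that at time $cn/2$ the random transposition walk on $n$ elements is at distance about $u(c)n$ from the identity, where $u(c)=c/2$ for $c\le1$ and $u(c)<c/2$ for $c>1$, and they found the fluctuations. We give a short, self-contained proof. The hardest step in their argument is to show that the permutation has only $o(\sqrt n)$ more cycles than the associated random graph has components. We obtain this from two first moment bounds, which hold for all $c$ and use nothing about the giant component. A one-line recursion then gives $u$ and the central limit theorem. We also reprove the subcritical and critical limit laws for the number of fragmentations.
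\end{abstract}

\noindent\textbf{Keywords} random transposition, random graphs, phase transition, central limit theorem, parsimony method

\section{General motivation}

Related species often carry the same genes in different orders. The parsimony method estimates the number of rearrangements that separate them by the smallest number that could have done the job. In simulations of Bourque and Pevzner (2002), this estimate stopped being accurate once the number of moves reached a certain fraction of the number of markers. Berestycki and Durrett (2006) explained the effect in the model where each move is a random transposition. Their main result, Theorems 3 and 4 below, is that the distance from the starting point at time $cn/2$ is $u(c)n$ plus a Gaussian error of order $\sqrt n$. In the form in which we will find it,
$$
u(c)=c\int_0^1\min(e^{-cx},\,1-x)\,dx .
$$
The transition at $c=1$ is visible here, since $e^{-cx}$ dips below $1-x$ exactly when $c>1$.

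Their method compares the cycles of the permutation with the components of the graph whose edges are the transpositions performed. A count of the fragmentations that produce short pieces shows that the two numbers differ by $O(\sqrt n)$; see also Berestycki (2011). The central limit theorem needs $o(\sqrt n)$. To get this, Berestycki and Durrett follow the fragments until they are reabsorbed. This takes a system of queues, a random time change, a discussion of nine kinds of coagulation and fragmentation, and estimates for critical and supercritical random graphs. They then appeal to Pittel's (1990) central limit theorem for the number of components. Berestycki and Kozma (2015) later used characters of the symmetric group to compute the expected number of cycles of each length. They deduced the limit of the mean distance, but did not treat the fluctuations.

Our argument does not follow the fragments at all. To see the idea, put balls $1,2,3$ on sites $1,2,3$ and exchange the contents of sites $1,2$, then $2,3$, then $3,1$. The result is $(1)(2\,3)$, so there are two cycles in one component. Ball 1 has gone around a triangle, and each of the three steps exchanged it with a ball of the other cycle. In general, if a cycle is not a whole component, the steps that exchange one of its balls with an outside ball contain a circuit of the graph. Short circuits are rare, so nearly all such cycles need many such steps. But any given step is unlikely to play this role for a short cycle. These two facts are all we need.

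Several ingredients have precedents. The cycles of a product of transpositions are the faces of an embedded graph (see F\'eray, Louf, and Th\'evenin (2021)), and bounding the number of faces by counting short circuits is a familiar step in work on the genus of random graphs (see Dowden, Kang, and Krivelevich (2020)). Lemma \ref{delete} applies the count of Berestycki and Durrett after moving one transposition to the end of the product by conjugation, a device that goes back to Hurwitz. We have not seen these ideas combined to estimate the number of extra cycles.

The central limit theorem for the number of components is due to Stepanov and to Pittel (1990). We include a short proof so that nothing is hidden in a citation. It is a streamlined form of the reflection approach of Puhalskii (2005), with a martingale like the one in Bollob\'as and Riordan (2012).

The proof of the main result consists of Sections 2 and 6, and can be read without Sections 4 and 5. We do not discuss reversals or the mass of the long cycles. For the latter see Schramm (2005).

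\section{The walk and the random graph process}

Let $N_t$ be a rate one Poisson process. Independently, let $(a_i,b_i)$, $i\ge1$, be i.i.d.\ uniform on $\{1,\dots,n\}^2$. Let $\tau_i$ be the transposition of $a_i$ and $b_i$, which is the identity if $a_i=b_i$. Put
$$
\pi_i=\tau_i\circ\cdots\circ\tau_1,\qquad \sigma_t=\pi_{N_t}.
$$
We picture ball $x$ starting on site $x$ and sitting on site $\pi_i(x)$ after step $i$. A step with $a_i\ne b_i$ splits a cycle in two if $a_i$ and $b_i$ lie in the same cycle. This is called a \emph{fragmentation}. Otherwise it merges two cycles. Consequently the least number of transpositions whose product is $\sigma_t$ is
$$
D_t=n-|\sigma_t|,
$$
where $|\sigma|$ is the number of cycles of $\sigma$. We identify a cycle with its set of elements.

Let $G_t$ be the multigraph with an edge $\{a_i,b_i\}$ for each $i\le N_t$ such that $a_i\neq b_i$. We call its cycles \emph{circuits}, and count two parallel edges as a circuit of length 2. Balls travel along edges, so every cycle of $\sigma_t$ lies inside a component of $G_t$. At time $cn/2$ the numbers of edges joining the various pairs are independent Poisson$(c/n)$ variables. Thus pairs are adjacent independently with probability
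$$
p=1-q,\qquad q=e^{-c/n}.
$$

We reveal the components of $G_{cn/2}$ by the usual exploration. At the start all vertices are \emph{unseen}. In round $k=1,\dots,n$ we select the smallest \emph{waiting} vertex. If there is none, we select the smallest unseen vertex and call it a \emph{root}. Let $V_k$ be the number of unseen vertices other than the selected one, and let $\eta_k$ be the number of these that are adjacent to it. These $\eta_k$ vertices become waiting, and the selected vertex is finished.

No pair is examined twice. So, given the earlier rounds, $\eta_k$ is Binomial$(V_k,p)$, and
$$
\Delta_k=\eta_k-pV_k
$$
is a martingale difference with conditional variance $pqV_k\le c$. Each component has one root, so the number $K$ of components satisfies
\begin{equation}\label{count}
n-K=\sum_{k=1}^n\eta_k=\sum_{k=1}^n\Delta_k+p\sum_{k=1}^nV_k .
\end{equation}
After round $k<n$ there are $V_k-\eta_k\le n-k$ unseen vertices, with equality exactly when the next round needs a root. Hence
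\begin{equation}\label{rec}
V_1=n-1,\qquad V_{k+1}=\min(V_k-\eta_k,\ n-k-1).
\end{equation}

\section{Limit theorems}

The four theorems below are those of Berestycki and Durrett (2006), and we keep their numbering. All limits are as $n\to\infty$. Let $Z_c$ be the number of fragmentations up to time $cn/2$.

\subsection{The subcritical regime}

\begin{theorem}\label{sub}
The process $(Z_c,\ 0\le c<1)$ converges in distribution to a Poisson process with compensator $\kappa(c)=(-\log(1-c)-c)/2$.
\end{theorem}

\subsection{The critical regime}

\begin{theorem}\label{crit}
Let $c_n(r)=1-n^{-r/3}$ and $\lambda=(\log n)/6$. The process $\lambda^{-1/2}(Z_{c_n(r)}-r\lambda)$, $0\le r\le1$, converges in the Skorokhod topology to a standard Brownian motion $W$. Jointly with this, $\lambda^{-1/2}(Z_1-\lambda)\Rightarrow W(1)$.
\end{theorem}

\mn{\bf Sketch of the proofs.} Until just before the critical window, the fragmentations are the steps that close a circuit. These form a Poisson process run on a clock that is nearly deterministic. Both theorems follow from this representation.

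\subsection{The supercritical regime}

We now come to the main result. Our proof makes no distinction between the regimes, so we state it for every $c>0$. Let $\rho$ be the smallest root of $\rho=e^{-c(1-\rho)}$, the extinction probability of a Poisson$(c)$ branching process.

\begin{theorem}\label{lln}
For each $c>0$ we have $E|D_{cn/2}-u(c)n|=O(\sqrt n)$, where
$$
u(c)=c\int_0^1\min(e^{-cx},1-x)\,dx=1-\sum_{k=1}^\infty\frac1c\,\frac{k^{k-2}}{k!}(ce^{-c})^k .
$$
Moreover $u(c)=c/2$ for $c\le1$, and $u(c)<c/2$ for $c>1$.
\end{theorem}

\begin{theorem}\label{clt}
For each $c>0$,
$$
\frac{D_{cn/2}-u(c)n}{\sqrt n}\Rightarrow\mathcal N(0,\nu),\qquad \nu=\rho\,[1+\rho(c/2-1)].
$$
\end{theorem}

\mn{\bf Remark.} The original Theorem 3 says that the error divided by $a_n\sqrt n$ tends to 0 in probability whenever $a_n\to\infty$. This follows from our version by Markov's inequality. The original Theorem 4 is for $c>1$. In its arXiv version the expression $\nu$ is labelled $\sigma$ where $\sigma^2$ is meant; compare Theorem 2.2 of Puhalskii (2005).

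\mn{\bf Sketch of the proofs.} The idea in Section 1 shows that $D_{cn/2}=n-K+o(\sqrt n)$. Solving (\ref{rec}) shows that $V_k/n$ is close to $\min(e^{-ck/n},1-k/n)$, with an error that is linear in the $\Delta_i$ to first order. Substituting in (\ref{count}) gives both results.

\section{The subcritical regime}

In this section and the next, $C$ denotes an absolute constant that may change from line to line. Let $\Cc_x$ be the component of $x$ in $G_{sn/2}$, and let $\chi_s=n^{-1}\sum_x|\Cc_x|$. The following estimates are known; see Janson and Luczak (2008), whose variance argument we use. The use of optional stopping is in the style of Nachmias and Peres (2010).

\begin{lemma}\label{sus}
We have $E\chi_1\le Cn^{1/3}$ and, for $s<1$,
$$
E\left|\chi_s-\frac1{1-s}\right|\le\frac{2}{n(1-s)^4}+\left(\frac{3}{n(1-s)^5}\right)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $T=|\Cc_1|$, so that $E\chi_s=ET$. Run the exploration with $c=s$. Each $\eta_k$ is conditionally dominated by a Poisson$(s)$ variable, so $T$ is dominated by the total progeny of a Poisson$(s)$ branching process. This progeny has the Borel law $e^{-sk}(sk)^{k-1}/k!$, $k\ge1$. For $s<1$ its first three moments are $(1-s)^{-1}$, $(1-s)^{-3}$ and $(1+2s)(1-s)^{-5}$. For $s=1$ it is at least $k$ with probability at most $Ck^{-1/2}$.

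The first component is finished at the stopping time $T$, and $\sum_{k\le T}\eta_k=T-1$. Therefore
\begin{equation}\label{wald}
ET-1=p\,E\sum_{k\le T}V_k,\qquad\text{where } n-T\le V_k\le n-k .
\end{equation}

Suppose $s<1$. The lower bound on $V_k$ and $s-1/n\le np\le1$ give $(1-s)ET\ge1-2ET^2/n$. Thus
$$
0\le (1-s)^{-1}-ET\le 2n^{-1}(1-s)^{-4}.
$$
Given $\Cc_x$, the component of a vertex outside $\Cc_x$ has size dominated by the law of $T$. Hence $E(n\chi_s)^2\le nET^3+n^2(ET)^2$, that is, $\var\chi_s\le ET^3/n$. This proves the second assertion.

If $s=1$, the upper bound on $V_k$ in (\ref{wald}) gives $ET^2\le2n$. With $m=\lceil n^{2/3}\rceil$ we get $ET\le\sum_{k\le m}P(T\ge k)+ET^2/m\le Cn^{1/3}$.
\end{proof}

Put $c_*=1-n^{-1/3}(\log n)^{1/4}$, so that $w=n(1-c_*)^3\to\infty$.

\begin{lemma}\label{clock}
For each $n$ there are a rate one Poisson process $\Pi$ and a continuous nondecreasing process $A$ such that
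$$
E\sup_{c\le c_*}|A(c)-\kappa(c)|\to0,\qquad P\big(Z_c=\Pi(A(c))\text{ for all }c\le c_*\big)\to1 .
$$
\end{lemma}

\begin{proof}
Let $Y_c$ count the steps up to time $cn/2$ that join two distinct vertices that are already connected. Its compensator is $A(c)=\frac12\int_0^c(\chi_s-1)\,ds$. A simple counting process with a continuous unbounded compensator $A$ has the form $\Pi\circ A$ (Meyer (1971)). Since $\kappa(c)=\frac12\int_0^c((1-s)^{-1}-1)\,ds$, integrating Lemma \ref{sus} bounds the expected supremum by $C(w^{-1}+w^{-1/2})$.

It remains to compare $Y$ with $Z$. Every fragmentation is counted by $Y$. A tree component is built by merges alone, so it is a single cycle. Hence a step counted by $Y$ but not by $Z$ falls in a component that already has a circuit, and leaves it with more edges than vertices.

Such a component contains a path on some number $k$ of vertices, together with two further edges, one from each end of the path to a vertex of the path. (This is the count in Theorem 5.5 of Janson, \L uczak, and Ruci\'nski (2000).) The expected number of these configurations at time $c_*n/2$ is at most $\sum_kn^kk^2(c_*/n)^{k+1}\le2/w\to0$.
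\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $e_1<e_2<\cdots$ be the jump times of $\Pi$. The function $\kappa$ is a continuous increasing bijection from $[0,1)$ to $[0,\infty)$. By Lemma \ref{clock}, for each fixed $i$ the $i$th jump time of $Z$ differs from $\kappa^{-1}(e_i)$ by an amount that tends to 0 in probability. The $\kappa^{-1}(e_i)$ are the jump times of the claimed limit.
\end{proof}

\section{The critical regime}

\begin{proof}[Proof of Theorem \ref{crit}]
We have $\kappa(c_n(r))=r\lambda+O(1)$ and $\kappa(c_*)=\lambda+O(\log\log n)$. So by Lemma \ref{clock},
$$
\lambda^{-1/2}\sup_{0\le r\le1}|A(c_n(r)\wedge c_*)-r\lambda|\to0\quad\text{in probability.}
$$
Donsker's theorem for $\Pi$ and the continuity of Brownian paths now give $\lambda^{-1/2}(Z_{c_n(r)\wedge c_*}-r\lambda)\Rightarrow W(r)$ as processes. Since $\chi_s$ is nondecreasing in $s$, Lemma \ref{sus} gives
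$$
E(Z_1-Z_{c_*})\le E(Y_1-Y_{c_*})\le(1-c_*)E\chi_1\le C(\log n)^{1/4}=o(\sqrt\lambda).
$$
Thus the fragmentations after $c_*$ are negligible, and both assertions follow.
\end{proof}

\section{The supercritical regime}

Fix any $c>0$, and write $\sigma$, $G$, $N$ for $\sigma_t$, $G_t$, $N_t$ at $t=cn/2$. Implied constants depend only on $c$.

\subsection{The extra cycles}

Step $i$ exchanges the balls $x_i=\pi_{i-1}^{-1}(a_i)$ and $y_i=\pi_{i-1}^{-1}(b_i)$. If $S$ is a cycle of the final permutation $\sigma$, we say that step $i\le N$ \emph{crosses} $S$ when exactly one of $x_i,y_i$ is in $S$. Let $J(S)$ be the number of steps that cross $S$.

\begin{lemma}\label{circuit}
A cycle with $J(S)=0$ is a component of $G$. For each integer $L\ge1$, the expected number of cycles with $1\le J(S)\le L$ is at most $\sum_{j=2}^Lc^j$.
\end{lemma}

\begin{proof}
Watch the set $\pi_i(S)$ of sites occupied by the balls of $S$. It equals $S$ when $i=0$ and when $i=N$. It changes only at crossing steps, each of which moves one of these balls to a site outside the set. If there are no such steps, then no edge leaves $S$, so $S$ is a component.

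Otherwise, direct the edge of each crossing step the way the ball of $S$ moves. The occupied set returns to its initial value, so every site has as many incoming as outgoing edges. These edges therefore contain a directed circuit, of some length $j$ with $2\le j\le J(S)$.

Record its sites $v_1,\dots,v_j$ and its steps $i_1,\dots,i_j$, where step $i_r$ leads from $v_r$ to $v_{r+1}$ and $v_{j+1}=v_1$. This record determines $S$, because $S$ contains the ball that is on $v_1$ just before step $i_1$. The expected number of lists of $j$ distinct sites and $j$ distinct steps that form a circuit is at most
$$
n^j\,E[N(N-1)\cdots(N-j+1)]\,(2/n^2)^j=c^j .\qedhere
$$
\end{proof}

\begin{lemma}\label{delete}
For each integer $m\ge1$, $\ E\sum_{S:\,|S|\le m}J(S)\le cm$.
\end{lemma}

\begin{proof}
Condition on $N$ and fix $i\le N$. Let $\sigma'$ be the product with $\tau_i$ left out, and write $(x,y)=(x_i,y_i)$. Since $\tau_i\circ\pi_{i-1}=\pi_{i-1}\circ(x\ y)$, we have $\sigma=\sigma'\circ(x\ y)$. Given all the other steps, $\sigma'$ is known and $(x,y)$ is uniform on $\{1,\dots,n\}^2$.

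Suppose that $x$ is in a cycle $S$ of $\sigma$ of size $k\le m$, and that $y\notin S$. Then $\sigma'(y)=\sigma(x)$, and $\sigma'$ agrees with $\sigma$ on $S\setminus\{x\}$. It follows that $(\sigma')^k(y)=x$. Given $\sigma'$ and $y$, this leaves at most $m$ choices for $x$, so the event has probability at most $m/n$.

The same holds with $x$ and $y$ interchanged. So the expected number of cycles of size at most $m$ crossed by step $i$ is at most $2m/n$. Sum over $i$ and use $EN=cn/2$.
\end{proof}

A cycle that is not a component has more than $m$ elements, or has at most $m$ elements and $J(S)>L$, or has $1\le J(S)\le L$. The two lemmas therefore give
$$
0\le E(|\sigma|-K)\le\frac nm+\frac{cm}L+\sum_{j=2}^Lc^j .
$$
Taking $m=\lceil\sqrt{nL}\,\rceil$, we get $\limsup_n E(|\sigma|-K)/\sqrt n\le(1+c)/\sqrt L$. Since $L$ is arbitrary and $|\sigma|\ge K$,
\begin{equation}\label{extra}
E|D_{cn/2}-(n-K)|=o(\sqrt n).
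\end{equation}

\subsection{Proof of Theorem \ref{lln}}

Put
$$
h(x)=e^{cx}(1-x),\qquad v(x)=\min(e^{-cx},1-x),\qquad M_k=\sum_{i<k}q^{-i-1}\Delta_i .
$$
Since $V_k-\eta_k=qV_k-\Delta_k$, the recursion (\ref{rec}) says that
$$
q^{-k-1}V_{k+1}+M_{k+1}=\min\big(q^{-k}V_k+M_k,\ nh((k+1)/n)+M_{k+1}\big).
$$
By induction, for $1\le k\le n$,
\begin{equation}\label{min}
q^{-k}V_k+M_k=\min_{1\le j\le k}\{nh(j/n)+M_j\}.
\end{equation}

The function $h$ is strictly log-concave, with $h(0)=1$, $h'(0)=c-1$ and $h(1)=0$. Let $\theta=1-\rho$, the largest root of $h(\theta)=1$. Then $\theta>0$ exactly when $c>1$. Also $h>1$ on $(0,\theta)$, and $h$ is strictly decreasing on $[\theta,1]$. In particular $\min_{[0,x]}h=\min(1,h(x))=e^{cx}v(x)$.

Let $M^*=\max_{k\le n}|M_k|$. From (\ref{min}) we obtain, uniformly in $k$,
\begin{equation}\label{fluid}
|V_k-nv(k/n)|\le2M^*+O(1).
\end{equation}
The increments of the martingale $M$ have variance at most $ce^{2c}$, so Doob's inequality gives $E(M^*)^2=O(n)$. In addition, $E(\sum_k\Delta_k)^2\le cn$, and
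$$
p\sum_{k=1}^nnv(k/n)=cn\int_0^1v(x)\,dx+O(1)=u(c)n+O(1).
$$
Substituting in (\ref{count}) gives $E|n-K-u(c)n|=O(\sqrt n)$. With (\ref{extra}), this is the first assertion.

We have $v(x)=e^{-cx}<1-x$ on $(0,\theta)$ and $v(x)=1-x$ on $[\theta,1]$. Hence $u(c)=c/2$ for $c\le1$, $u(c)<c/2$ for $c>1$, and in all cases $1-u(c)=\rho-c\rho^2/2$. To put this in series form, we use the classical identity
$$
\sum_{k\ge1}\frac{k^{k-2}}{k!}(ye^{-y})^k=y-\frac{y^2}2,\qquad 0\le y\le1
$$
(see Section 3 of Janson, Knuth, \L uczak, and Pittel (1993)). Take $y=c\rho$. Then $y\le1$ because $h'(\theta)\le0$, and $ye^{-y}=ce^{-c}$. \qed

\subsection{Proof of Theorem \ref{clt}}

Let $\ell=\lfloor\theta n\rfloor$. Set $j_k=1$ for $k\le\ell$ and $j_k=k$ for $k>\ell$. Up to an error $O(1)$, the index $j_k$ minimizes $nh(j/n)$ over $1\le j\le k$. Let $R_k\ge0$ be the amount by which the term $j=j_k$ in (\ref{min}) exceeds the minimum. Since $M_1=0$,
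\begin{equation}\label{lin}
V_k=nv(k/n)-q^kM_k\mathbf 1_{\{k\le\ell\}}-q^kR_k+O(1).
\end{equation}

We first show that the $R_k$ can be ignored. For every $k$ we have $R_k\le2M^*+O(1)$. Now fix $x\in(0,1)$ with $x\ne\theta$, and let $k=\lceil xn\rceil$. The function $h$ has a unique minimizer on $[0,x]$, and $j_k/n$ converges to it. So for each $\epsilon>0$ there is a $\delta>0$ such that, for large $n$, $h(j/n)\ge h(j_k/n)+\delta$ whenever $j\le k$ and $|j-j_k|>\epsilon n$. Therefore
$$
R_k\le O(1)+\max_{j\le k,\ |j-j_k|\le\epsilon n}|M_j-M_{j_k}|+(2M^*-\delta n)^+ .
$$
The maximum has mean $O(\sqrt{\epsilon n})$ by Doob's inequality. The last term is at most $(2M^*)^2/(\delta n)$, which has mean $O(1/\delta)$. Hence $ER_{\lceil xn\rceil}/\sqrt n\to0$. Integrating over $x$, bounded convergence gives $p\sum_kER_k=o(\sqrt n)$.

Next, summing a geometric series,
$$
p\sum_{k\le\ell}q^kM_k=\sum_{i<\ell}(1-q^{\ell-i})\Delta_i .
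$$
Inserting (\ref{lin}) in (\ref{count}) and using (\ref{extra}), we arrive at
$$
D_{cn/2}-u(c)n=\sum_{i=1}^nq^{(\ell-i)^+}\Delta_i+\mathcal E_n,\qquad E|\mathcal E_n|=o(\sqrt n).
$$

The martingale central limit theorem (Hall and Heyde (1980), Corollary 3.1) says that the row sums of a martingale difference array converge in law to $\mathcal N(0,\nu)$ if the sum of the fourth moments tends to 0 and the sum of the conditional variances tends in probability to the constant $\nu$. We apply it to $n^{-1/2}q^{(\ell-i)^+}\Delta_i$. The first condition holds because $E\Delta_i^4\le c+3c^2$. For the second, (\ref{fluid}) gives
$$
\frac1n\sum_{i=1}^nq^{2(\ell-i)^+}pqV_i\ \to\ c\int_0^\theta e^{-2c(\theta-x)}e^{-cx}\,dx+c\int_\theta^1(1-x)\,dx
$$
in probability. Since $e^{-c\theta}=1-\theta=\rho$, the limit is $\rho(1-\rho)+c\rho^2/2=\nu$. \qed

\section*{REFERENCES}

\mn Berestycki, N. (2011) Emergence of giant cycles and slowdown transition in random transpositions and $k$-cycles. {\it Electron. J. Probab.} 16, 152--173

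\mn Berestycki, N. and Durrett, R. (2006) A phase transition in the random transposition random walk. {\it Probab. Theory Related Fields.} 136, 203--233. arXiv:math/0403259

\mn Berestycki, N. and Kozma, G. (2015) Cycle structure of the interchange process and representation theory. {\it Bull. Soc. Math. France.} 143, 265--280. arXiv:1205.4753

\mn Bollob\'as, B. and Riordan, O. (2012) Asymptotic normality of the size of the giant component via a random walk. {\it J. Combin. Theory B.} 102, 53--61

\mn Bourque, G. and Pevzner, P. A. (2002) Genome-scale evolution: reconstructing gene orders in the ancestral species. {\it Genome Research.} 12, 26--36

\mn Dowden, C., Kang, M., and Krivelevich, M. (2020) The genus of the Erd\H{o}s-R\'enyi random graph and the fragile genus property. {\it Rand. Struct. Algor.} 56, 97--121. arXiv:1806.05468

\mn F\'eray, V., Louf, B., and Th\'evenin, P. (2021) Random generation and scaling limits of fixed genus factorizations into transpositions. arXiv:2105.03284

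\mn Hall, P. and Heyde, C. C. (1980) {\it Martingale Limit Theory and Its Application.} Academic Press, New York

\mn Janson, S., Knuth, D. E., \L uczak, T., and Pittel, B. (1993) The birth of the giant component. {\it Rand. Struct. Algor.} 4, 231--358

\mn Janson, S. and Luczak, M. J. (2008) Susceptibility in subcritical random graphs. {\it J. Math. Phys.} 49, 125207. arXiv:0806.0252

\mn Janson, S., \L uczak, T., and Ruci\'nski, A. (2000) {\it Random Graphs.} Wiley, New York

\mn Meyer, P.-A. (1971) D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight. {\it S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191, 191--195

\mn Nachmias, A. and Peres, Y. (2010) The critical random graph, with martingales. {\it Israel J. Math.} 176, 29--41

\mn Pittel, B. (1990) On tree census and the giant component in sparse random graphs. {\it Rand. Struct. Algor.} 1, 311--342

\mn Puhalskii, A. A. (2005) Stochastic processes in random graphs. {\it Ann. Prob.} 33, 337--412. arXiv:math/0402183

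\mn Schramm, O. (2005) Compositions of random transpositions. {\it Israel J. Math.} 147, 221--243

\end{document}
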